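\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\pc}{p_{\mathrm{c}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Short Proof of Throughput Scaling Laws for Covert Wireless Adhoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho, Lee, and Tan stated the throughput scaling of a random network in which about $n$ legitimate nodes hide their communication from about $n^{\kappa}$ wardens, each of which observes $l$ channel uses. We give a short, self-contained proof. Their three schemes are replaced by one recursion, in which relays forward signs and destinations take majority votes. A random cut gives the converse, without their assumption of equal transmit powers. The converse is obtained in full, and so is the achievability when the path loss exponent satisfies $\alpha\ge3$ or when $l=n^{o(1)}$. In the remaining case we reach the stated throughput only if the transmitters know the phases of the legitimate links, as they do in the work on hierarchical cooperation that the original proof builds on. Without this knowledge we lose a factor of $\sqrt l$. We also point out a gap in the original argument for this case.
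\end{abstract}

\section{Introduction}\label{sec:intro}
A communication is covert if a warden cannot tell its observations from pure noise. On a Gaussian channel observed for $l$ uses, this limits the power reaching the warden to order $1/\sqrt l$ \cite{Bash,Wang}. Cho, Lee, and Tan \cite{CLT} asked how this square-root law affects a large adhoc network with many wardens, and gave matching bounds in four operating regimes. A mobile version of the problem was later studied in \cite{Im}.

Without wardens, the optimal scaling is attained by multi-hop (MH) routing \cite{GK}, by hierarchical cooperation (HC) \cite{OLT}, or by a hybrid of the two \cite{OJTL}. The proof in \cite{CLT}, which is the only one we know for the covert problem, silences a preservation region \cite{Jeon} around each warden and adapts the three schemes one at a time. It takes from \cite{OLT,OJTL} the analysis of quantized multiple-input multiple-output (MIMO) transmission, a bound on the norm of a random matrix, and the construction of a cut that keeps away from the nodes.

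Our proof in the model of \cite{CLT} uses none of these results. It rests on three observations.
\begin{itemize}
\item If each receiving node keeps only the sign of its observation, a majority vote turns a distributed MIMO link into binary symmetric channels. One induction on the length of a hop then covers MH, HC, and the hybrid scheme.
\item A small block of the network is affected by so few wardens that most of its rows and columns avoid all of them. These rows and columns provide the detours.
\item Averaged over a random cut, the cutset bound depends only on the total transmit power, which covertness controls directly. This removes the equal-power assumption, a problem left open in \cite[Sec.~VI]{CLT}.
\end{itemize}

Several ingredients are borrowed. The three phases of the recursion are those of \cite{OLT}, with a fixed ratio between scales as in \cite{NGS}. The choice of hop length, and the separation of near and far receivers in the converse, follow \cite{OJTL}. Distributed reception from signs appears in \cite{Choi}, and repetition over matching fading states in \cite{Nazer}. Xie and Kumar \cite{XK} combined many cuts to bound the transport capacity by the total power.

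Section~\ref{sec:problem} gives the model. Section~\ref{sec:results} states the results and explains where they fall short of the statements in \cite{CLT}. Sections~\ref{sec:achiev} and~\ref{sec:conv} contain the proofs, and Section~\ref{sec:conclusion} concludes.

\section{Problem Formulation}\label{sec:problem}

\subsection{Network Model}
We use the model of \cite{CLT}, with lengths multiplied by $\sqrt n$ and signals rescaled to remove constants. Fix $\alpha>2$ and $0<\kappa<1$, and put
\[
L=\sqrt n,\qquad \Delta=n^{(1-\kappa)/2}.
\]
Legitimate nodes (LNs) and warden nodes (WNs) form independent Poisson processes in $[0,L]^2$ with densities $1$ and $\Delta^{-2}$. The LNs know all locations and are split at random into source-destination pairs. In slot $t$, LN $i$ receives
\[
Y_i[t]=\sum_{k\ne i}H_{ik}[t]X_k[t]+N_i[t],
\]
where $H_{ik}[t]=d_{ik}^{-\alpha/2}e^{j\theta_{ik}[t]}$, $d_{ik}$ is the distance between $i$ and $k$, and $N_i[t]\sim\mathcal{CN}(0,1)$. The phases are uniform, and all phases and noises are independent across links and slots. The output $Z_w[t]$ of WN $w$ has the same form. In these units the average power limit of an LN is $\Theta(L^{\alpha})$. Our schemes use peak power $o(L^\alpha)$, so the limit plays no role.

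The phases of the links between LNs are available to the LNs for decoding, as distributed MIMO requires, but the inputs of slot $t$ are chosen without the phases of slot $t$. Where we say \emph{transmitter phase information} (TPI), we mean instead that the LNs know these phases before they transmit. TPI is assumed in \cite{OLT,OJTL}, but not in \cite{CLT}. The LNs never know the phases of the links to the WNs.

Constants in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ do not depend on $n$ or $l$, and $\Ot(\cdot)$ also hides a power of $\log n$. We write w.h.p.\ for ``with probability tending to one as $n\to\infty$.'' We assume throughout that the event of the following lemma holds. The lemma is proved in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
W.h.p., every axis-parallel square of side $a$ in the network contains $\Theta(a^2)$ LNs if $a\ge\log n$, and $\Theta(a^2/\Delta^2)$ WNs if $a\ge\Delta\log n$. In particular, every disc of radius $y$ contains $O(y^2+\log^2n)$ LNs and $O(y^2/\Delta^2+\log^2n)$ WNs.
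\end{lemma}

\subsection{Covertness Constraint}
Fix $\delta>0$, and let $l\ge1$ depend on $n$ in any way. For every WN and every window of $l$ consecutive slots, the law $\hat Q$ of the WN's outputs in that window must satisfy
\begin{equation}\label{eq:covert}
D\big(\hat Q\,\big\|\,\mathcal{CN}(0,1)^{\times l}\big)\le\delta .
\end{equation}
The LNs may share secret keys of any length.

\subsection{Goal of This Paper}
\begin{definition}
A rate $R$ is achievable if all but a fraction $o(1)$ of the pairs can communicate at rate $R$ subject to \eqref{eq:covert}, with error probability vanishing as the blocklength grows. The other pairs are in outage. The throughput $T$ is $R$ times the number of pairs.
\end{definition}
We want to determine the largest $T$ up to a factor $n^{\epsilon}$.

\section{Main Results}\label{sec:results}
Define
\[
s=\frac{\Delta^{\alpha-2}}{\sqrt l}=\frac{n^{(\frac12-\frac\kappa2)(\alpha-2)}}{\sqrt l}
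\]
and
\[
T^\star=\begin{cases}
n^{2-\alpha/2}\,s, & 2<\alpha\le3,\\
n^{1/2}\min\{s,\,s^{1/(\alpha-2)}\}, & \alpha\ge3 .
\end{cases}
\]
The two expressions agree at $\alpha=3$. Theorems~1 and~2 of \cite{CLT}, which treat vanishing and non-vanishing $s$, assert that $\Omega(n^{-\epsilon}T^\star)$ is achievable. Theorems~3 and~4 there assert that $T=O(n^{\epsilon}T^\star)$ when all transmitting LNs use equal power. We prove the following.

\begin{theorem}\label{thm:high}
Let $\alpha\ge3$ and $\epsilon>0$. W.h.p., $T=\Omega(n^{-\epsilon}T^\star)$ is achievable.
\end{theorem}

\begin{theorem}\label{thm:low}
Let $2<\alpha<3$ and $\epsilon>0$. The following hold w.h.p.
\begin{enumerate}
\item[(a)] $T=\Omega(n^{-\epsilon}T^\star/\sqrt l)$ is achievable. Hence so is $\Omega(n^{-\epsilon}T^\star)$ if $l=n^{o(1)}$.
\item[(b)] With TPI, $T=\Omega(n^{-\epsilon}T^\star)$ is achievable for every $l$.
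\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $\alpha>2$. W.h.p., every achievable throughput satisfies $T=\Ot(T^\star)$, whatever powers the LNs use.
\end{theorem}

Appendix~\ref{app:tpi}, on which these theorems do not depend, extends Theorem~\ref{thm:conv} to TPI when $l\le n^{O(1)}$. In that setting the bounds therefore match in all four regimes.

\begin{remark}[The case not proved]\label{rem:gap}
Suppose that $2<\alpha<3$, that $l$ is not $n^{o(1)}$, and that there is no TPI. This includes the range $2<\alpha<3$ of \cite[Thm.~1]{CLT}. Here we do not prove the achievability asserted in \cite{CLT}, and we do not know whether it is true.

The argument in \cite{CLT} has a gap in this case. The proof of its Lemma~9 lowers the MIMO power by a polynomially small factor, say $\gamma$, and lowers the cost of the third phase of HC by the same factor. But that phase carries quantized observations, and their number does not fall with the power. Coarser quantization is not free either. If $Y=V+N$ with $V\sim\mathcal{CN}(0,\gamma)$ and unit noise, then every description $U$ of $Y$ satisfies $I(V;U)\le\gamma I(Y;U)$, also for i.i.d.\ blocks \cite{EC}. So $\gamma$ bits per observation retain at most $\gamma^2$ bits about the signal, whereas order $\gamma$ is needed. Theorem~\ref{thm:low}(b) repairs this step using TPI.
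\end{remark}

\section{Achievability}\label{sec:achiev}
Fix an integer $h\ge 3/(1-\kappa)$. Constants in this section may depend on $h$. Put
\[
K=\lfloor L^{1/(h+1)}\rfloor,\qquad a_\nu=LK^{\nu-h}\quad(0\le\nu\le h).
\]
For large $n$ we have $K\le a_0\le2K$ and $K^3\le\Delta$. For each \emph{scale} $a_\nu$, divide the network into squares of side $a_\nu$, called \emph{$a_\nu$-cells}. These grids are nested. We will lose a factor of at most $O(K^{4\alpha})$, which is $O(n^\epsilon)$ once $h$ is large enough.

\subsection{Preservation Region}
Let $b$ be the scale with $\Delta/K^2<b\le\Delta/K$. A $b$-cell is \emph{clear} if there is no WN in it or in the eight cells around it. The LNs in clear cells are \emph{active}, and all other LNs stay silent.

\begin{lemma}\label{lem:active}
A cell of side $a$ that contains an active LN contains $\Theta(a^2)$ of them. A fraction $1-o(1)$ of all LNs are active.
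\end{lemma}
\begin{proof}
If $a\le b$, all LNs of the cell are active. If $a\ge Kb$, the cell is affected by $O(a^2/\Delta^2+\log^2n)$ WNs, each of which silences $O(b^2)$ LNs. The total is $O(a^2K^{-2}\log^2n)=o(a^2)$. For the last claim take $a=L$.
\end{proof}

Active LNs are at distance at least $b$ from every WN $w$. Summing over dyadic annuli around $w$ gives
\begin{equation}\label{eq:gain}
\sum_{k\text{ active}}d_{wk}^{-\alpha}=O(b^{2-\alpha}).
\end{equation}
For a small constant $0<c\le1$, define
\begin{equation}\label{eq:pc}
\pc=c\,b^{\alpha-2}/\sqrt l=\Omega(K^{4-2\alpha}s).
\end{equation}

\begin{lemma}\label{lem:covert}
If only active LNs transmit, and always with $|X_k[t]|^2\le\pc$, then \eqref{eq:covert} holds.
\end{lemma}
\begin{proof}
By the convexity of relative entropy we may condition on all inputs. The outputs of a WN are then independent. Each has the form $V+N$, where $V=\sum_kv_ke^{j\theta_k}$ has fixed coefficients and independent uniform phases. By \eqref{eq:gain}, $\rho=\sum_k|v_k|^2=O(c/\sqrt l)$. Appendix~\ref{app:kl} shows that
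\begin{equation}\label{eq:kl}
D(Q_{V+N}\|Q_N)\le2\rho^2\quad\text{if }\rho\le1/2 .
\end{equation}
The sum over $l$ slots is $O(c^2)$, which is at most $\delta$ for small $c$.
\end{proof}

\subsection{HC Scheme with Majority Votes}
Every transmitter will send symbols $\pm\sqrt p$, with the power $p$ fixed by a schedule. A listening LN $i$ keeps only the bit $U_i=\sgn\re Y_i$ from each slot.

\subsubsection{Rate of a MIMO Transmission}
The following lemma is the only channel analysis that we need.

\begin{lemma}\label{lem:vote}
Let $0<\gamma\le1$, and consider $m$ transmitters and $m$ listeners. Suppose that, for each transmitter $k$ and listener $i$, the power received at $i$ is $\Omega(\gamma/m)$ from $k$ and $O(1)$ from all other LNs together. Then an LN that holds the listeners' bits can decode a stream of rate $\Omega(\gamma)$ from each transmitter.
\end{lemma}
\begin{proof}
Write $\cos\theta_{ik}=\sigma_{ik}c_{ik}$ with $\sigma_{ik}=\pm1$ and $c_{ik}\ge0$. We use only that all these variables are independent, that the signs are uniform, and that $c_{ik}\in[0,1]$ has mean $2/\pi$.

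Fix all transmitted symbols, and let $x$ be the sign sent by $k$. The \emph{vote} of listener $i$ is $\sigma_{ik}U_i$. It equals $x$ exactly when
\[
x\sigma_{ik}\re Y_i=\mu_ic_{ik}+W_i>0 .
\]
Here $\mu_i=\Omega(\sqrt{\gamma/m})$, and $W_i$ collects the noise and the interference. The variable $W_i$ is symmetric and independent of $c_{ik}$, and its law does not depend on the symbols. It is the sum of an $\mathcal N(0,1/2)$ variable and an independent centered variable of variance $O(1)$. By Chebyshev's inequality its density is therefore $\Omega(1)$ on $[-1,1]$. So the vote is correct with probability
\[
\tfrac12+\Pr(-\mu_ic_{ik}<W_i\le0)=\tfrac12+\Omega\big(\sqrt{\gamma/m}\big).
\]

Repeat each symbol in $\lceil C/\gamma\rceil$ slots and take the majority of the resulting independent votes, breaking ties at random. There are at least $Cm/\gamma$ votes. For a large constant $C$, Hoeffding's inequality bounds the error probability by $1/4$. This probability does not depend on the symbols, so the decoder can add random flips to make it exactly $1/4$. Each transmitter thus sees a memoryless binary symmetric channel with crossover probability $1/4$. The channel coding theorem gives the claim, with vanishing maximal error probability.
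\end{proof}

\subsubsection{The Recursion}
A \emph{demand} assigns amounts $\lambda_{uv}\ge0$ to ordered pairs of active LNs. Its \emph{load} is $\max_u\sum_v(\lambda_{uv}+\lambda_{vu})$. It has \emph{range} $y$ if $\lambda_{uv}=0$ whenever $d_{uv}>y$. It is \emph{served in time} $\tau$ if, as $M\to\infty$, any $\lambda_{uv}M$ bits can be delivered reliably from each $u$ to each $v$ within $\tau M$ slots. Put
\[
p_\nu=K^2a_\nu^{\alpha-2}.
\]

\begin{lemma}\label{lem:hc}
A demand of range $4a_\nu$ and load $\lambda$ can be served in time $O(K^4\lambda)$ with peak power $p_\nu$. If $\nu=0$ and $0<\gamma\le1$, it can also be served in time $O(K^4\lambda/\gamma)$ with peak power $\gamma p_0$.
\end{lemma}
\begin{proof}
Let $\nu=0$. Sort the $a_0$-cells into $100$ classes by their coordinates modulo $10$, and let the classes take turns. In each cell of the current class, one LN at a time transmits directly to its recipient with power $\gamma p_0=\Theta(\gamma a_0^\alpha)$. The recipient gets power $\Omega(\gamma)$. The $q$th ring of interfering cells has at most $8q$ transmitters, at distance at least $5qa_0$, so the interference is $O(\sum_q q^{1-\alpha})=O(1)$. Lemma~\ref{lem:vote} with $m=1$ gives rate $\Omega(\gamma)$. A cell has $O(K^2)$ LNs, so time $O(K^2\lambda/\gamma)$ suffices.

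Now let $\nu\ge1$ and $a=a_{\nu-1}$. The pairs with $d_{uv}\le4a$ are served by induction. For the others, use Lemma~\ref{lem:active} to choose the same number $m=\Theta(a^2)$ of active LNs, called \emph{hubs}, in every $a$-cell that has an active LN. Let $A$ and $B$ denote the $a$-cells of $u$ and $v$.

\textbf{Phase 1.} Node $u$ sends a share $\lambda_{uv}/m$ to each hub of $A$. Since $A$ has $O(m)$ LNs, all these transfers together form a demand of range $4a$ and load $O(\lambda)$. It is served by induction.

\textbf{Phase 2.} The hubs of $A$ transmit their shares simultaneously while the hubs of $B$ listen. Let $d$ be the distance between the centers of $A$ and $B$. Then $2a<d\le5a_\nu$, so all distances between the two cells are $\Theta(d)$. Each hub uses power
\[
(d/5)^\alpha/a^2\le p_\nu ,
\]
and so reaches each listener with power $\Theta(1/m)$.

Put two cell pairs $(A,B)$ in the same class if one is a translate of the other by a vector in $20a_\nu\mathbb Z^2$. There are $O(K^2)$ positions of $A$ modulo this lattice and $O(K^2)$ offsets of $B$, hence $O(K^4)$ classes. The classes take turns, and the cell pairs of a class work in parallel. The $q$th ring of interfering cells has at most $8q$ cells, each of total power $O(a_\nu^\alpha)$ and at distance at least $10qa_\nu$ from $B$. The interference is again $O(1)$, and Lemma~\ref{lem:vote} applies with $\gamma=1$. The pair $(u,v)$ takes time $O(\lambda_{uv}/m)$. Thus a cell pair takes time $O(\lambda)$, and the phase takes time $O(K^4\lambda)$.

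\textbf{Phase 3.} Each hub of $B$ sends to $v$ the bits it recorded for $(u,v)$, an amount $O(\lambda_{uv}/m)$, and $v$ decodes. These transfers also form a demand of range $4a$ and load $O(\lambda)$, which is served by induction.

Each level multiplies the constant in $O(K^4\lambda)$ by a constant, and there are at most $h$ levels.
\end{proof}

\subsection{A Detouring Method}
The next lemma breaks the traffic into short hops. Two cells are \emph{adjacent} if they share a side. To \emph{spread} a flow along a path of cells, the sender divides it evenly among the LNs of the first cell. Each LN then divides its part evenly among the LNs of the next cell, and those of the last cell deliver their parts to the recipient.

\begin{lemma}\label{lem:route}
Let $r\le b$ be a scale. All but a fraction $o(1)$ of the pairs can each route a unit flow so that the hops form a demand of range $4r$ and load $O(KL/r)$.
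\end{lemma}
\begin{proof}
Call the $Kb$-cells \emph{blocks}, and view each as a $K\times K$ array of $b$-cells. The \emph{core} of a block is the union of its entirely clear rows and columns. Since $Kb\le\Delta$, a block has only $O(\log^2n)=o(K)$ cells that are not clear. So all but $o(K)$ of its rows and columns are clear, which has three consequences.
\begin{itemize}
\item The core is connected, since every row meets every column.
\item The cores of adjacent blocks are joined, since some row or column is clear in both.
\item Only a fraction $o(1)$ of the LNs lie outside the cores. We put their pairs in outage.
\end{itemize}

For each remaining pair, go from the source's block to the destination's block, first horizontally and then vertically. Choose a simple path of $b$-cells from the source to the destination inside the cores of these blocks. A block is used only by pairs with the source in its row of blocks or the destination in its column of blocks. There are $O(KbL)$ such pairs. Spreading the flows over the $\Theta(b^2)$ LNs of each cell gives hops between equal or adjacent clear $b$-cells, with load $O(KL/b)$.

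Now route each of these hops through $r$-cells, again first horizontally and then vertically. This route stays in the hop's one or two $b$-cells. An $r$-cell is used only by hops that start in its row or end in its column, within distance $O(b)$. There are $O(br)$ such endpoints, so the cell carries a flow of $O(KLr)$. Spreading it over the $\Theta(r^2)$ LNs of the cell gives load $O(KL/r)$.
\end{proof}

\subsection{Achievable Throughput Scalings}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Take a scale $r=a_\nu\le b$ and serve the demand of Lemma~\ref{lem:route} repeatedly by Lemma~\ref{lem:hc}. In each round the relays forward what they decoded in the previous round. This gives $R=\Omega(K^{-5}r/L)$, that is,
\[
T=\Omega(K^{-5}Lr)\quad\text{with peak power }p_\nu .
\]
For $\nu=0$, both the power and the throughput may be multiplied by any $\gamma\le1$. By Lemma~\ref{lem:covert}, it remains to keep the peak power at most $\pc$.

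If $\pc<p_0$, take $\nu=0$ and $\gamma=\pc/p_0$. Since $p_0=\Theta(K^\alpha)$, \eqref{eq:pc} gives $T=\Omega(K^{-3\alpha}Ls)$.

Otherwise take the largest $\nu$ with $p_\nu\le\pc$. Then $r<b$, because $\pc\le b^{\alpha-2}$. By maximality, $K^2(Kr)^{\alpha-2}>\pc$. With \eqref{eq:pc} and $\alpha\ge3$ this gives $r=\Omega(K^{-5}s^{1/(\alpha-2)})$, and so $T=\Omega(K^{-10}Ls^{1/(\alpha-2)})$.

In both cases $T=\Omega(K^{-4\alpha}T^\star)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Put the pairs with a silent member in outage. The others form a demand of range $4a_h$ and load $1$. Lemma~\ref{lem:hc} gives throughput $\Omega(n/K^4)$ with peak power $p_h=K^2L^{\alpha-2}>\pc$. We make this scheme covert by slowing it down by a factor $O(J)$. By \eqref{eq:pc},
\[
\frac{n}{K^4}\cdot\frac{\pc}{p_h}=\Omega(K^{-2-2\alpha}T^\star),
\]
so we need $J=O(\sqrt l\,p_h/\pc)$ in (a) and $J=O(p_h/\pc)$ in (b). The common randomness used below can be taken from a key or from past phases of the legitimate links.

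(a) Use only every $J$th slot, with a uniformly random offset. Given the signal $V$ that reaches a WN, its outputs have relative entropy $\sum_t|V[t]|^2$ from pure noise. By convexity and \eqref{eq:gain}, the left side of \eqref{eq:covert} is at most
\[
\E\sum_t|V[t]|^2=O(l\,p_hb^{2-\alpha}/J).
\]
This is at most $\delta$ for some $J=O(\sqrt l\,p_h/\pc)$.

(b) Let $J=\lceil p_h/\pc\rceil$. The scheme consists of finitely many stages, and the inputs of each stage are known when it starts. To simulate a stage of $M$ slots, give each of its slots an independent uniform sign matrix $(\sigma_{ik})$. Send the inputs of that slot, divided by $\sqrt J$, in $J$ actual slots in which $\sgn\cos\theta_{ik}=\sigma_{ik}$ on all legitimate links. This is where TPI is used. There are finitely many sign matrices, so by the law of large numbers $2JM$ actual slots suffice with probability tending to one as $M\to\infty$.

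Each listener combines its $J$ outputs into
\[
\frac1{\sqrt J}\sum_t\re Y_i[t]=\sum_kd_{ik}^{-\alpha/2}\sigma_{ik}c_{ik}X_k+N_i' .
\]
Here $N_i'\sim\mathcal N(0,1/2)$, and $c_{ik}$ is an average of $J$ independent copies of $|\cos\theta|$. This channel has all the properties used in the proof of Lemma~\ref{lem:vote}, so the scheme works on it unchanged. The peak power is $p_h/J\le\pc$, and Lemma~\ref{lem:covert} applies.
\end{proof}

\section{Converse}\label{sec:conv}
Consider any covert code of blocklength $M\ge l$, and let $P_k$ be the time average of $\E|X_k[t]|^2$.

\subsection{A Necessary Condition for Covertness}
\begin{lemma}\label{lem:power}
The total power satisfies $\sum_kP_k=\Ot(ns)$.
\end{lemma}
\begin{proof}
Let $\rho$ be the mean signal power at WN $w$ during a window. Apply the Donsker--Varadhan inequality $\E_{\hat Q}f\le D(\hat Q\|Q)+\log\E_Qe^f$, with $Q$ the law of pure noise, $f=\beta\sum_t|Z_w[t]|^2$, and $\beta=1/(2\sqrt l)$. We get
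\[
\beta l(1+\rho)\le\delta-l\log(1-\beta)\le\delta+l\beta+l\beta^2 ,
\]
so $\rho\le(2\delta+\frac12)/\sqrt l$. The phases of the WN are independent of the inputs, so the powers received from different LNs add. Covering the block by at most $2M/l$ windows gives
\[
\sum_kP_kd_{wk}^{-\alpha}=O(1/\sqrt l).
\]
Tile the network by equal squares of side between $\Delta\log n$ and $2\Delta\log n$. Each contains a WN, so the LNs in it have total power $\Ot(\Delta^\alpha/\sqrt l)$. There are at most $n/\Delta^2$ squares.
\end{proof}

\subsection{Cutset Bound}
For a set $S$ of LNs, let $R(S)$ be the total rate from sources in $S$ to destinations outside $S$. By the cutset bound \cite[Ch.~18]{EK}, $R(S)$ is at most the time average of $I(X_S;Y_{S^c}\mid X_{S^c},\theta)$, up to a term that vanishes as $M\to\infty$. Here $\theta$ denotes the legitimate phases of the slot. Put $V_i=\sum_{k\in S}H_{ik}X_k$. Entropy is subadditive and is maximized by a Gaussian for a given power, so this mutual information is at most
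\begin{equation}\label{eq:cut0}
\sum_{i\notin S}\E\log\big(1+\E[\,|V_i|^2\mid\theta\,]\big).
\end{equation}
The inputs are independent of $\theta$, so the cross terms in $\E|V_i|^2$ vanish. Jensen's inequality gives
\begin{equation}\label{eq:cut}
R(S)\le\sum_{i\notin S}\log\Big(1+\sum_{k\in S}P_kd_{ik}^{-\alpha}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We choose a random cut that never separates two very close LNs. Let $\eta=(\log n)^{-2}$, and join two LNs if their distance is less than $\eta$. Every connected component has diameter at most $\log n$. Otherwise some disc of radius $\log n$ would contain a chain of at least $\log^3n$ LNs, contrary to Lemma~\ref{lem:count}.

Let $\xi_k$ be the smallest horizontal coordinate in the component of $k$. Take $z$ uniform in $[L/3,2L/3]$, and put $S=\{k:\xi_k<z\}$. LNs closer than $\eta$ are never separated. For the others, $|\xi_i-\xi_k|\le d_{ik}+\log n=\Ot(d_{ik})$. Hence
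\begin{equation}\label{eq:sep}
\Pr(k\in S,\ i\notin S)=\Ot(d_{ik}/L).
\end{equation}
W.h.p., $\Omega(n)$ pairs have their source in the leftmost quarter of the network and their destination in the rightmost quarter. Only $o(n)$ of them are in outage, so $T=O(R(S))$ for every $z$.

Fix $r\in[\eta,L]$, and call $i\notin S$ \emph{near} if $d_{ik}<r$ for some $k\in S$. If $r=\eta$, there are no near LNs. In general a near LN satisfies $0\le\xi_i-z\le r+\log n$, so the expected number of near LNs is $\Ot(nr/L)=\Ot(Lr)$. Each contributes $O(\log n)$ to \eqref{eq:cut}, because $\eta^{-\alpha}\sum_kP_k\le n^{O(1)}$.

For the other LNs use $\log(1+x)\le x$. By \eqref{eq:sep}, their expected contribution is
\begin{equation}\label{eq:far}
\Ot\Big(\frac1L\sum_kP_k\sum_{i:\,d_{ik}\ge r}d_{ik}^{1-\alpha}\Big).
\end{equation}
The inner sum splits into $O(\log n)$ dyadic annuli, and the annulus of radius $y\ge\eta$ contributes $\Ot(y^{3-\alpha})$. With Lemma~\ref{lem:power} we conclude that
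\[
T=\Ot\big(Lr\,\mathbf 1\{r>\eta\}+Ls\,(r^{3-\alpha}+L^{3-\alpha})\big).
\]
Take $r=\eta$ if $\alpha\le3$ or $s\le1$, and $r=s^{1/(\alpha-2)}$ otherwise. In each case the bound is $\Ot(T^\star)$.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}
One recursion based on majority votes and one random cut give the covert scaling laws of \cite{CLT}, apart from the case in Remark~\ref{rem:gap}. The converse holds for arbitrary transmit powers. It remains open whether $n^{2-\alpha/2-\epsilon}s$ is achievable without TPI when $2<\alpha<3$ and $l$ grows polynomially. The obstacle for HC is that it must forward observations of very low signal-to-noise ratio, while covertness restricts the bursts that would strengthen them.

\appendices

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}
Tile the network by equal squares of side between $\frac14\log n$ and $\frac13\log n$. The number of LNs in a tile is Poisson with mean $\Theta(\log^2n)$. By the Chernoff bound, it is within a factor $2$ of its mean except with probability $e^{-\Omega(\log^2n)}$. So w.h.p.\ this holds for all of the at most $n$ tiles. A square of side $a\ge\log n$ contains $\Omega(a^2/\log^2n)$ tiles and is covered by $O(a^2/\log^2n)$ tiles. For the WNs, multiply all sides by $\Delta$.

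\section{Proof of \eqref{eq:kl}}\label{app:kl}
We use the standard second-moment calculation for Gaussian mixtures \cite{IS}. Let $V'$ be an independent copy of $V$, and let $f$ and $\phi$ be the densities of $V+N$ and $N$. Jensen's inequality and completion of the square give
\[
D(Q_{V+N}\|Q_N)\le\log\int\frac{f^2}{\phi}=\log\E e^{2\re(V\overline{V'})}.
\]
Let $G\sim\mathcal{CN}(0,\rho)$ be independent of $V'$. Since $\E e^{x\cos\theta}\le e^{x^2/4}$, every $u\in\mathbb C$ satisfies
\[
\E e^{2\re(V\bar u)}\le e^{\rho|u|^2}=\E e^{2\re(G\bar u)}.
\]
Apply this first to $V$ and then to $V'$:
\[
\E e^{2\re(V\overline{V'})}\le\E e^{2\re(G\overline{V'})}\le\E e^{\rho|G|^2}=\frac1{1-\rho^2}.
\]
Finally, $-\log(1-\rho^2)\le2\rho^2$ for $\rho\le1/2$.

\section{The Converse with TPI}\label{app:tpi}
Assume TPI and $l\le n^{O(1)}$, so that $T^\star\ge n^{-O(1)}$. Lemma~\ref{lem:power} and \eqref{eq:cut0} still hold, and we use the same random cut. By the Cauchy--Schwarz inequality, the time average of $\E|V_i|^2$ is at most $n^{O(1)}$. The near LNs therefore contribute as before.

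For the other LNs we use a special case of \cite[Thm.~1.5]{Tropp}. Suppose that the rows and columns of an $m\times m$ matrix have squared norm at most $v$, and that its entries are multiplied by independent uniform signs. Then its squared operator norm exceeds $xv$ with probability at most $2me^{-x/2}$.

For $y=r,2r,4r,\ldots$, let $H^{(y)}$ keep the entries $H_{ik}$ with $y\le d_{ik}<2y$ and have zeros elsewhere. Condition on the phases modulo $\pi$ and take $x=\log^2n$. In any given slot, $\|H^{(y)}\|^2=\Ot(y^{2-\alpha})$ for all $y$, except on an event of probability $q=n^{-\omega(1)}$. By Jensen's inequality, this event adds only $O(nq\log(1+n^{O(1)}/q))=o(T^\star)$ to the time average of \eqref{eq:cut0}. Outside it,
\[
\sum_{i\notin S\text{ not near}}|V_i|^2=\Ot\Big(\sum_yy^{2-\alpha}\sum_{k\in S_y}|X_k|^2\Big),
\]
where $S_y$ consists of the $k\in S$ with $z-\xi_k\le2y+\log n$. Since $\Pr(k\in S_y)=\Ot(y/L)$, averaging gives $\Ot(Ls\,(r^{3-\alpha}+L^{3-\alpha}))$. This is the bound obtained from \eqref{eq:far}, and the proof ends as before.

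\begin{thebibliography}{16}

\bibitem{Bash} B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, 2013.

\bibitem{Wang} L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.

\bibitem{CLT} K.-H. Cho, S.-H. Lee, and V.~Y.~F. Tan, ``Throughput scaling of covert communication over wireless adhoc networks,'' arXiv:1906.12092, June 2019. All numbering and comments refer to this version. We have not examined the proofs in the later journal version.

\bibitem{Im} H.-S. Im and S.-H. Lee, ``Mobility-assisted covert communication over wireless ad hoc networks,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~16, pp.~1768--1781, 2021.

\bibitem{GK} P.~Gupta and P.~R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~2, 2000.

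\bibitem{OLT} A.~\"Ozg\"ur, O.~L\'ev\^eque, and D.~N.~C. Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.

\bibitem{OJTL} A.~\"Ozg\"ur, R.~Johari, D.~N.~C. Tse, and O.~L\'ev\^eque, ``Information-theoretic operating regimes of large wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, 2010.

\bibitem{Jeon} S.-W. Jeon, N.~Devroye, M.~Vu, S.-Y. Chung, and V.~Tarokh, ``Cognitive networks achieve throughput scaling of a homogeneous network,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.

\bibitem{NGS} U.~Niesen, P.~Gupta, and D.~Shah, ``On capacity scaling in arbitrary wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, 2009.

\bibitem{Choi} J.~Choi, D.~J. Love, D.~R. Brown~III, and M.~Boutin, ``Distributed reception with spatial multiplexing: MIMO systems for the Internet of Things,'' arXiv:1409.7850, 2014.

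\bibitem{Nazer} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.

\bibitem{XK} L.-L. Xie and P.~R. Kumar, ``On the path-loss attenuation regime for positive cost and linear scaling of transport capacity in wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~6, 2006.

\bibitem{EC} E.~Erkip and T.~M. Cover, ``The efficiency of investment information,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~3, 1998.

\bibitem{EK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{IS} Yu.~I. Ingster and I.~A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.

\bibitem{Tropp} J.~A. Tropp, ``User-friendly tail bounds for sums of random matrices,'' \emph{Found. Comput. Math.}, vol.~12, no.~4, 2012.

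\end{thebibliography}

\end{document}
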